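# A short proof of the Gumbel limit for classical multidimensional scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishwanath and Arias-Castro showed that the largest standardized error of classical multidimensional scaling has a Gumbel limit, with an explicit rate. We give a short proof under the same hypotheses. Beyond textbook linear algebra and analysis, it uses only Bernstein's inequality in its matrix form. The proof also lowers the second term of the rate from $\log^3 n/\sqrt n$ to $\log^{5/2}n/\sqrt n$ and gives the exact constant in the leading term.

## 1. Introduction

### 1.1 The model

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row.

Fix $p\ge1$. Let $X\in\mathbb R^{n\times p}$ have rows $x_1,\dots,x_n$ summing to zero. Write its singular value decomposition as $X=U\Lambda^{1/2}Q$, where $U^\top U=I_p$, $\Lambda$ is diagonal and $Q$ is orthogonal. We observe
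$$D_{ij}=|x_i-x_j|^2+\xi_{ij},$$
where $E=(\xi_{ij})$ is a random symmetric matrix with zero diagonal. Put $\sigma_{ij}^2=\operatorname{Var}\xi_{ij}$ and $\Sigma_i=\operatorname{diag}(\sigma_{i1}^2,\dots,\sigma_{in}^2)$. As in [VA], we assume the following.

* **(A1)** $\|X\|_{2,\infty}\le R$, and the diagonal entries of $\Lambda$ lie in $[n/\kappa^2,\kappa^2n]$.
* **(A2)** The $\xi_{ij}$, $i<j$, are independent and centered, with $\mathbb E e^{|\xi_{ij}|/s}\le2$. Moreover $U^\top\Sigma_iU\succeq\underline\sigma^2I_p$ for all $i$, where $\underline\sigma>0$.

Let $H=I-\mathbf 1\mathbf 1^\top/n$. Classical scaling returns $\hat X=\hat U\hat\Lambda^{1/2}$, with rows $\hat x_i$. Here $\hat\Lambda$ holds the $p$ largest eigenvalues of $-\frac12HDH$, and $\hat U$ holds corresponding orthonormal eigenvectors. (If one of these eigenvalues is negative, define $\hat X$ arbitrarily.) Let $\hat Q$ minimize $\|\hat U-UO\|_F$ over orthogonal matrices $O$. The statistic of interest is
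$$T_n=\max_{i\le n}\sqrt n\,\big|\Omega_i^{-1/2}(x_i-Q^\top\hat Q\hat x_i)\big|,\qquad \Omega_i=\frac n4(X^\top X)^{-1}X^\top\Sigma_iX(X^\top X)^{-1}.$$

Let $G(t)=\exp(-e^{-t})$, and define $b_n>0$ and $d_n$ by
$$b_n^2=2\log n+(p-2)\log\log n-2\log\Gamma(p/2),$$
$$d_n=\sup_{t\in\mathbb R}\big|\mathbb P\big(b_n(T_n-b_n)\le t\big)-G(t)\big|.$$
Throughout, $n\ge3$ is such that the expression for $b_n^2$ is positive. Constants $C_p$ depend only on $p$. All other constants, including those in $O(\cdot)$, depend only on $(p,R,\kappa,s,\underline\sigma)$.

### 1.2 Previous results

Li, Tang, Charon and Priebe [LTCP] proved a central limit theorem for a single row of $\hat X$. The main theorem of Vishwanath and Arias-Castro [VA, Section 3] is the bound
$$d_n\le C_p\frac{\log\log n}{\log n}+C\frac{\log^3n}{\sqrt n}.\tag{1}$$

Theirs is the only proof of (1) that I know. It linearizes $\hat X$ using perturbation bounds from a companion paper, and obtains the tail of each row from the moderate deviation theorem of Fang and Koike [FK]. It then proves a covariance bound for pairs of exceedances and applies a Chen–Stein Poisson approximation for monotone couplings. Several ranges of $t$ are treated separately.

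Chang and Cape [CC] proved a related Gumbel limit for singular subspaces. In their main result the noise has independent Gaussian rows, so neither the normal approximation nor the dependence between rows arises.

### 1.3 What is new

Let $Z\sim N(0,I_p)$, and put
$$q(u)=\mathbb P(|Z|>u),\qquad \Psi(u)=(1-q(u))^n .$$
Thus $\Psi$ is the distribution function of the maximum of $n$ independent $\chi_p$ variables.

**Theorem.** *Under (A1) and (A2),*
$$\sup_{u\in\mathbb R}\big|\mathbb P(T_n\le u)-\Psi(u)\big|\le C\frac{\log^{5/2}n}{\sqrt n},\tag{2}$$
*and*
$$\left|d_n-\frac{(p-2)^2}{4e}\,\frac{\log\log n}{\log n}\right|\le\frac{C_p}{\log n}+C\frac{\log^{5/2}n}{\sqrt n}.\tag{3}$$
*In particular, (1) holds.*

By (3), the leading order in (1) is exact for $p\ne2$, and its constant must depend on $p$, which [VA] treats as fixed. For $p=2$ the factor $\log\log n$ can be dropped.

The main contribution is the proof, which has three ideas.

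1. **Substitute the eigenvector equation into itself once.** This linearizes $T_n$ without any imported eigenvector perturbation bound.
2. **Add a negligible Gaussian vector to each row.** Each row then has a density, which one Fourier integral computes with small relative error. This replaces the moderate deviation theorem.
3. **Add the rows to the maximum one at a time.** Deleting the noise of row $i$ makes the other rows independent of it and barely moves them. The resulting recursion replaces both the covariance bound and the Poisson approximation.

These devices have precedents. The first is a truncation of the Neumann series used by Cape, Tang and Priebe [CTP], and the linear term it produces is the one in [VA]. The second combines Gaussian smoothing with the saddlepoint method [D]. Comparing a dependent maximum directly with an independent one is a familiar strategy; see [IRZZ]. No result of these papers is used below.

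## 2. Conventions and two standard facts

Put
$$\ell=\log n,\qquad \rho=\ell^{3/2}/\sqrt n .$$
We may assume that $n$ is large, since bounded $n$ is covered by enlarging $C$. "With high probability" (w.h.p.) means with probability $1-O(n^{-3})$.

**Bernstein's inequality.** Let $\xi_k$ be independent and centered with $\mathbb Ee^{|\xi_k|/s}\le2$, so that $\mathbb E|\xi_k|^j\le j!\,s^j$. Let $B_k$ be fixed symmetric $d\times d$ matrices, and put $\nu=\|\sum_k B_k^2\|$ and $a=\max_k\|B_k\|$. Then [T, Theorem 6.2] gives
$$\mathbb P\Big(\Big\|\sum_k\xi_kB_k\Big\|> t\Big)\le2d\exp\Big(-\frac{t^2}{4s^2\nu+2sat}\Big).$$
Hence, for $d\le n$, with probability $1-O(n^{-5})$,
$$\Big\|\sum_k\xi_kB_k\Big\|\le C(\sqrt{\nu\ell}+a\ell).\tag{4}$$
For $d=1$ this implies $|\sum_k c_k\xi_k|\le C\ell\,|c|$ for a fixed vector $c$. Any $O(n^2)$ bounds of this kind hold simultaneously w.h.p.

**The chi tail.** For $u>0$ we have $-q'(u)=u(u^2/2)^{p/2-1}e^{-u^2/2}/\Gamma(p/2)$. Integration by parts gives
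$$q(u)=\frac{(u^2/2)^{p/2-1}e^{-u^2/2}}{\Gamma(p/2)}\big(1+O(u^{-2})\big)\qquad(u\to\infty).\tag{5}$$
So $|q'(u)|\le C(1+u)q(u)$ for all $u>0$. Also $|q'(u)|\le n^{-3}$ for $u\ge3\sqrt\ell$, and $q'(u)=0$ for $u<0$. Together these give
$$|q'(u)|\le C\sqrt\ell\,\big(q(u)+n^{-3}\big)\qquad(u\neq0).$$
Thus $\log(q+n^{-3})$ is $C\sqrt\ell$-Lipschitz, and so
$$q(u-h)-q(u+h)\le Ch\sqrt\ell\,\big(q(u)+n^{-3}\big)\qquad(u\in\mathbb R,\ 0\le h\le\ell^{-1/2}).\tag{6}$$
Since $\Psi'=n|q'|(1-q)^{n-1}$ and $nq(1-q)^{n-1}\le1$, the same bound shows that
$$\Psi\text{ is }C\sqrt\ell\text{-Lipschitz}.\tag{7}$$

## 3. Linearization

**Lemma 1.** *There are deterministic vectors $v_{ik}\in\mathbb R^p$ with*
$$|v_{ik}|\le C/\sqrt n,\qquad \sum_k\sigma_{ik}^2v_{ik}v_{ik}^\top=I_p,\tag{8}$$
*such that w.h.p. $T_n=\max_i\big|\sum_k\xi_{ik}v_{ik}\big|+O(\rho)$.*

*Proof.* Put
$$\delta=\sqrt{\ell/n},\qquad A=(\Lambda/n)^{1/2},\qquad W=-\frac{HEH}{2n},\qquad w=\frac{\mathbf 1}{\sqrt n}.$$
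Then $H=I-ww^\top$, $HU=U$, and $-\frac1{2n}HDH=UA^2U^\top+W$. By (A1), the spectrum of $A$ lies in $[1/\kappa,\kappa]$, and $\|U\|_{2,\infty}\le\kappa R/\sqrt n=O(\delta)$. We will use the elementary inequalities
$$\|B\|_{2,\infty}\le\|B\|,\qquad\|BB'\|_{2,\infty}\le\|B\|_{2,\infty}\|B'\|,\qquad\|HB\|_{2,\infty}\le2\|B\|_{2,\infty}.$$

*Step 1: the noise.* We claim that w.h.p.
$$\|W\|=O(\delta),\qquad\|U^\top WU\|=O(\delta^2),\qquad\|W^2U\|_{2,\infty}=O(\delta^3).\tag{9}$$

Apply (4) to $E=\sum_{i<j}\xi_{ij}(e_ie_j^\top+e_je_i^\top)$, for which $\nu=n-1$ and $a=1$. This gives $\|E\|=O(\sqrt{n\ell})$. For fixed unit vectors $x,y$, the scalar case gives $x^\top Ey=O(\ell)$. Hence $U^\top EU$ and $w^\top EU$ have norm $O(\ell)$. The first two bounds in (9) follow.

For the third, let $y$ be a column of $U$, and let $E^{(i)}$ be $E$ with row and column $i$ set to zero. Then
$$(E^2y)_i=\sum_j\xi_{ij}(E^{(i)}y)_j+y_i\sum_j\xi_{ij}^2 .$$
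Row $i$ of $E$ is independent of $E^{(i)}$. By (4), applied conditionally on $E^{(i)}$, the first sum is at most $C\ell|E^{(i)}y|\le C\ell\|E\|$ in absolute value. The second term is at most $|y_i|\,\|E\|^2$ in absolute value. So $\|E^2U\|_{2,\infty}=O(\ell^{3/2}\sqrt n)$. The matrix $(Ew)(w^\top EU)$ obeys the same bound, and
$$4n^2\,W^2U=H\big(E^2U-(Ew)(w^\top EU)\big).$$
This proves (9). The rest of the proof is deterministic.

*Step 2: the eigenvector equation.* Put
$$V=\hat U\hat Q^\top,\qquad\hat A=\hat Q(\hat\Lambda/n)^{1/2}\hat Q^\top,\qquad S=U^\top V.$$
By Weyl's inequality, $\hat A$ is well defined and has spectrum in $[1/(2\kappa),2\kappa]$. The Procrustes minimizer $\hat Q$ is an orthogonal polar factor of $U^\top\hat U$, so $S$ is symmetric and $0\preceq S\preceq I$. The eigenvector equation reads
$$V\hat A^2=UA^2S+WV.\tag{10}$$

Multiplying (10) on the left by $I-UU^\top$ gives $\|V-US\|=O(\delta)$. Since $(V-US)^\top(V-US)=I-S^2$, we obtain
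$$\|I-S\|\le\|I-S^2\|=O(\delta^2),\qquad\|V-U\|=O(\delta).$$

Multiplying (10) on the left by $U^\top$ gives
$$S\hat A^2=A^2S+U^\top WU+U^\top W(V-U),$$
so $\|\hat A^2-A^2\|=O(\delta^2)$. If $x$ is a unit eigenvector of $\hat A-A$ with eigenvalue $\mu$, then $x^\top(\hat A^2-A^2)x=\mu\,x^\top(\hat A+A)x$. Hence $\|\hat A-A\|=O(\delta^2)$. In operator norm, therefore,
$$A^2S\hat A^{-2}=I+O(\delta^2),\qquad A^2S\hat A^{-1}=A+O(\delta^2),\qquad\hat A^{-1}=A^{-1}+O(\delta^2).$$

Write $B\approx B'$ if $\|B-B'\|_{2,\infty}=O(\delta^3)$. Both $U$ and $WU$ have rows of norm $O(\delta)$. Substituting (10) for $V$ and using (9) gives
$$WV=WU\,A^2S\hat A^{-2}+\big(W^2U+W^2(V-U)\big)\hat A^{-2}\approx WU.$$
Using (10) once more,
$$V\hat A=U\,A^2S\hat A^{-1}+WV\hat A^{-1}\approx UA+WUA^{-1}.\tag{11}$$

*Step 3: rescaling.* Put $N=\frac12UA^{-1}Q=\frac{\sqrt n}2X(X^\top X)^{-1}$. The vectors $\sqrt n(x_i-Q^\top\hat Q\hat x_i)$ are the rows of $n(UA-V\hat A)Q$. By (11), they differ from the rows of $-nWUA^{-1}Q=HEN$ by $O(n\delta^3)=O(\rho)$. We may replace $HEN$ by $EN$, because $ww^\top EN$ has rows of norm $O(\ell/\sqrt n)$.

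Finally, $\Omega_i=N^\top\Sigma_iN\succeq\underline\sigma^2I_p/(4\kappa^2)$ by (A2). So $v_{ik}=\Omega_i^{-1/2}N^\top e_k$ has all the stated properties. ∎

## 4. One row

Let $Z_1,\dots,Z_n$ be independent copies of $Z$, independent of $E$. Put
$$Y_i=\sum_k\xi_{ik}v_{ik}+\tau Z_i,\qquad\tau=\frac{\ell}{\sqrt n},\qquad M_i=\max_{j\le i}|Y_j|.$$
By (5), $\max_i|Z_i|\le3\sqrt\ell$ w.h.p. Lemma 1 therefore gives
$$|T_n-M_n|\le C\rho\quad\text{w.h.p.}\tag{12}$$

**Lemma 2.** *Uniformly in $i$ and in Borel sets $\mathcal B\subset\mathbb R^p$,*
$$\mathbb P(Y_i\in\mathcal B)=(1+O(\rho))\,\mathbb P(Z\in\mathcal B)+O(n^{-3}).$$

*Proof.* By (8) and (4), applied to each coordinate, there is a constant $K$ such that $|Y_i|$ and $|Z|$ are at most $K\sqrt\ell$ w.h.p. The Gaussian term gives $Y_i$ a continuous density $f$. It suffices to show that
$$f(y)=(2\pi)^{-p/2}e^{-|y|^2/2}(1+O(\rho))\qquad\text{for }|y|\le K\sqrt\ell.\tag{13}$$

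For complex $\zeta$ with $s|\zeta|\le1/2$, the moment bounds $\mathbb E|\xi_{ik}|^j\le j!\,s^j$ give
$$\mathbb Ee^{\zeta\xi_{ik}}=1+\tfrac12\sigma_{ik}^2\zeta^2+O(|\zeta|^3)=\exp\big(\tfrac12\sigma_{ik}^2\zeta^2+O(|\zeta|^3)\big).$$
Take $\zeta=z\cdot v_{ik}$, where $z\in\mathbb C^p$ and the dot product is bilinear, and multiply over $k$. By (8) and $\tau^2\le n^{-1/2}$, there are constants $c_0,C_0>0$ such that, for $|z|\le c_0\sqrt n$,
$$m(z):=\mathbb Ee^{z\cdot Y_i}=e^{z\cdot z/2+r(z)},\qquad|r(z)|\le C_0\frac{1+|z|^3}{\sqrt n}.\tag{14}$$

Fix $y$ as in (13), and write $z=y+\mathrm it$ with $t\in\mathbb R^p$. The function $x\mapsto e^{y\cdot x}f(x)$ is integrable and has Fourier transform $t\mapsto m(z)$. Because of the Gaussian term, $|m(z)|\le m(y)e^{-\tau^2|t|^2/2}$ for every $t$. Fourier inversion at the point $x=y$ thus gives
$$e^{|y|^2/2}f(y)=(2\pi)^{-p}\int_{\mathbb R^p} g(t)\,dt,\qquad g(t)=m(z)\,e^{-z\cdot y+|y|^2/2}.$$
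Split the integral at $|t|=c\sqrt n$, where $c=\min\{c_0/2,\,1/(16C_0)\}$.

For $|t|\le c\sqrt n$, (14) gives $g(t)=e^{-|t|^2/2+r(z)}$, with
$$|r(z)|\le C\rho+4C_0|t|^3/\sqrt n\le1+|t|^2/4.$$
Since $|e^r-1|\le|r|e^{|r|}$, it follows that
$$|g(t)-e^{-|t|^2/2}|\le C\rho\,(1+|t|^3)\,e^{-|t|^2/4}.$$
This region therefore contributes $(2\pi)^{p/2}+O(\rho)$ to the integral.

For $|t|>c\sqrt n$, use $|g(t)|\le g(0)e^{-\tau^2|t|^2/2}$ and $g(0)\le e$. This region contributes $O(\tau^{-p}q(c\ell))$, which by (5) decays faster than any power of $n$. This proves (13). ∎

## 5. All rows

**Lemma 3.** $\ \sup_u|\mathbb P(M_n\le u)-\Psi(u)|\le C\ell\rho$.

*Proof.* First fix $u$ such that $q:=q(u)\le\ell/n$. Put $F_0=1$, $F_i=\mathbb P(M_i\le u)$ and $\pi_i=\mathbb P(|Y_i|>u)$. By Lemma 2, $\pi_i=q+O(q\rho+n^{-3})$. We claim that
$$F_i=(1-q)F_{i-1}+O(q\ell\rho+n^{-3}).\tag{15}$$
For $i=1$ this is the estimate for $\pi_1$.

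For $i\ge2$, delete from each earlier row the one noise entry it shares with row $i$:
$$M'=\max_{j<i}|Y_j-\xi_{ji}v_{ji}|.$$
Then $M'$ is independent of $Y_i$. By (4) and (8), $|M'-M_{i-1}|\le\eta:=C\ell/\sqrt n$ w.h.p. Hence
$$\begin{aligned}F_{i-1}-F_i&=\mathbb P(|Y_i|>u,\ M_{i-1}\le u)\\&\le\pi_i\,\mathbb P(M'\le u+\eta)+O(n^{-3})\\&\le\pi_i\,\mathbb P(M_{i-1}\le u+2\eta)+O(n^{-3}).\end{aligned}$$
In the same way,
$$F_{i-1}-F_i\ge\pi_i\,\mathbb P(M_{i-1}\le u-2\eta)-O(n^{-3}).$$
By a union bound, Lemma 2 and (6), both probabilities $\mathbb P(M_{i-1}\le u\pm2\eta)$ differ from $F_{i-1}$ by at most
$$\sum_{j<i}\mathbb P\big(u-2\eta<|Y_j|\le u+2\eta\big)\le Cn\big(\eta\sqrt\ell\,q+n^{-3}\big)\le C\ell\rho.$$
This proves (15). Iterating it, and using $q\sum_{k\ge0}(1-q)^k=1$, gives
$$F_n=(1-q)^n+O(\ell\rho).$$

The remaining values are $u<u_0$, where $q(u_0)=\ell/n$. We have $\Psi(u_0)\le1/n$, and therefore $\mathbb P(M_n\le u_0)=O(\ell\rho)$ by the case just proved. By monotonicity, both distribution functions are $O(\ell\rho)$ for $u<u_0$. ∎

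**Proof of (2).** By (12), $\mathbb P(T_n\le u)$ lies between $\mathbb P(M_n\le u-C\rho)$ and $\mathbb P(M_n\le u+C\rho)$, up to an error $O(n^{-3})$. By Lemma 3 and (7), both are $\Psi(u)+O(\ell\rho)$. Finally, $\ell\rho=\log^{5/2}n/\sqrt n$. ∎

## 6. The Gumbel limit

What remains is a classical calculation for independent variables; see [H] for the normal case. Constants in this section depend only on $p$. Put
$$L=\log\ell,\qquad\theta=\frac{(p-2)^2L}{4\ell}.$$

**Lemma 4.** $\ \sup_t|\Psi(b_n+t/b_n)-G(t-\theta)|\le C_p/\ell$.

*Proof.* Let $|t|\le L$ and $u=b_n+t/b_n$. Then $u^2=b_n^2+2t+t^2/b_n^2$, so
$$\log\frac{u^2}{2\ell}=\frac{(p-2)L}{2\ell}+O\Big(\frac{1+|t|}\ell\Big).$$
By (5) and the definition of $b_n$,
$$-\log\big(nq(u)\big)=t+\frac{t^2}{2b_n^2}-\frac{p-2}2\log\frac{u^2}{2\ell}+O(1/\ell)=t-\theta+O\Big(\frac{1+t^2}\ell\Big).$$
In particular $nq(u)=O(\ell)$, so $|\Psi(u)-e^{-nq(u)}|\le nq(u)^2=O(\ell^2/n)$. Since $(1+x^2)G'(x)$ is bounded, the mean value theorem gives
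$$e^{-nq(u)}=G\big(-\log(nq(u))\big)=G(t-\theta)+O(1/\ell).$$
This proves the bound for $|t|\le L$. It extends to all $t$ by monotonicity, because $G(-L-\theta)\le1/n$ and $1-G(L-\theta)\le e^{\theta}/\ell$. ∎

**Proof of (3).** Since $\max G'=1/e$ and $G''$ is bounded,
$$\sup_t|G(t-\theta)-G(t)|=\theta/e+O(\theta^2)=\theta/e+O(1/\ell).$$
Combining this with Lemma 4 and (2) by the triangle inequality gives (3), and hence (1). ∎

**Remark.** Choose $u_\alpha$ with $\Psi(u_\alpha)=1-\alpha$, so that $u_\alpha^2$ is the $(1-\alpha)^{1/n}$ quantile of $\chi_p^2$. By (2), the simultaneous confidence ellipsoids defined by $T_n\le u_\alpha$ have coverage $1-\alpha+O(\log^{5/2}n/\sqrt n)$. The slow term in (1) thus comes entirely from replacing $\Psi$ by its Gumbel limit. This statement uses the true matrices $\Omega_i$; the plug-in and bootstrap results of [VA] are separate and are not treated here.
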